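\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oq}{\mathcal{O}_q(G)}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varpi}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title[Generalized minors and invariant prime ideals]{Generalized minors and the invariant prime ideals of quantized coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

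\begin{abstract}
Let $G$ be a simply connected simple complex algebraic group. By work of Oya--Qin--Yakimov and Dey, generalized quantum minors generate the algebra $\Oq$. We determine when they also generate its torus-invariant prime ideals, which is the analog for $G$ of the Goodearl--Lenagan conjecture on quantum matrices. This happens exactly for $\SL_n$ and $\Spin_m$, and the same classification holds for the ideals of Bruhat cell closures in $G$. In every other type, a zero-weight coefficient of the quasi-minuscule module is an obstruction. We also prove a replacement valid in all types: the invariant primes are generated by matrix coefficients indexed by the simple summands of tensor products of two fundamental modules.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $G$ denotes a simply connected simple complex algebraic group, with Borel subgroup $B$ and Weyl group $W$. The generalized minors of Fomin and Zelevinsky are the basic cluster variables on $G$, and they are now known to generate its coordinate ring. For $\mathcal O(G)$, this is due to Oya \cite{Oya} and, in type $F_4$, to Desmet and Dey \cite{DD}. For the quantized coordinate ring $\Oq$, it is due to Oya, Qin, and Yakimov \cite{OQY} and, in type $F_4$, to Dey \cite{Dey}.

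In type $A$, minors also generate the ideals that govern the geometry and the ring theory. Fulton \cite{Ful} proved this for matrix Schubert varieties. Goodearl and Lenagan \cite{GL} conjectured that quantum minors generate every torus-invariant prime ideal of quantum matrices. Their conjecture was proved by Launois \cite{La} and Yakimov \cite{Y1,Y2} for transcendental $q$, and by Casteels \cite{Cas} whenever $q$ is not a root of unity.

For arbitrary $G$, the torus-invariant primes of $\Oq$ are indexed by $W\times W$ and quantize the closures of the double Bruhat cells \cite{HL,J1}. The generating sets of Joseph \cite{J2}, on which \cite{Y1,Y2} build, use all the functionals on the fundamental modules that vanish on certain Demazure modules. Outside type $A$, these modules are not all minuscule, and the generators need not be minors. Classically, minors cut out $\overline{BwB}$ as a set (see \cite{FZ}), but this does not determine the ideal they generate. Our first result decides both questions in every type.

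\begin{theoremA}[= Theorem \ref{thm:main}]
The following are equivalent.
\begin{enumerate}
\item[(i)] Every torus-invariant prime ideal of $\Oq$, over $\mathbb Q(q)$, is generated by generalized quantum minors.
\item[(ii)] For every $w\in W$, the ideal of $\overline{BwB}$ in $\mathcal O(G)$ is generated by generalized minors.
\item[(iii)] $G$ is $\SL_n$ or $\Spin_m$.
\end{enumerate}
\end{theoremA}

Our second result supplies generators that work for every $G$. Let $\mathscr E_j$ be the set of nodes of the fundamental crystal $B(\vp_j)$ with $\sum_k\varepsilon_k(b)=1$. These nodes index the simple summands of the modules $V(\vp_i)\ot V(\vp_j)$, other than the Cartan components. For $b\in\mathscr E_j$, let $x_b$ be the matrix coefficient of the dual canonical basis vector $b^*$ and the highest weight vector.

\begin{theoremB}[= Theorem \ref{thm:gen}]
For every $G$, each torus-invariant prime ideal of $\Oq$ is generated, as a two-sided ideal, by those $x_b$ and those Chevalley transposes of the $x_b$ that it contains.
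\end{theoremB}

For $\SL_n$, the $x_b$ are $\binom{n+1}{3}$ of the $2^n-2$ flag minors, one for each bigrassmannian permutation. Theorem B has no commutative counterpart: at $q=1$ it fails even set-theoretically (Remark \ref{rem:classical}).

To prove Theorem B, we use the braiding to show that an ideal containing one matrix coefficient contains a whole $U^+$-module of them (Lemma \ref{lem:braid}). Frobenius splitting then shows that the $x_b$ are enough (Proposition \ref{prop:span}). For the spin groups, the key step in Theorem A is a description of the Demazure submodules of $\bigwedge^j\C^m$ by one determinantal condition and one condition on spinors (Proposition \ref{prop:spin}). In the remaining types, the quasi-minuscule module $V$ occurs once in $V\ot V$. This is the summand that \cite{Dey} uses in types $G_2$, $F_4$, and $E_8$ to write zero-weight coefficients as polynomials in minors. We show that the corresponding $x_b$ lies in an invariant prime, but not in the ideal generated by the minors in that prime (Theorem \ref{thm:no}). Remark \ref{rem:open} lists the questions we leave open.

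\section{Preliminaries}\label{prelim}

\subsection{The quantized enveloping algebra}\label{ss:qea}
Let $\g$ be the Lie algebra of $G$, with simple roots $\alpha_k$ and fundamental weights $\vp_k$ $(k\in I)$, numbered as in Bourbaki. Let $P_+$ be the set of dominant weights. Short roots have $(\alpha,\alpha)=2$, and in simply-laced types all roots count as short. We write $W_i$ for the stabilizer of $\vp_i$ in $W$, and $P_i\supseteq B$ for the corresponding maximal parabolic subgroup.

Put $\K=\mathbb Q(q)$. Let $U=U_q(\g)$ have generators $E_k,F_k,K_k^{\pm1}$, antipode $S$, and coproduct
\[
\Delta(E_k)=E_k\ot1+K_k\ot E_k,\quad \Delta(F_k)=F_k\ot K_k^{-1}+1\ot F_k,\quad \Delta(K_k)=K_k\ot K_k.
\]
The subalgebras $U^\pm$, $U^0$, and $U^{\ge0}$ are the usual ones. All modules are finite-dimensional of type $1$. The simple module $V(\lambda)$ has extremal weight vectors $v_\nu$ $(\nu\in W\lambda)$. We identify its canonical basis with the crystal $B(\lambda)$, and write $\{b^*\}$ for the dual basis.

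The \emph{classical setting} is obtained by replacing $U$ with $U(\g)$, and we use the same notation there. We compare the two settings through the lattices spanned by canonical bases over the local ring of $\mathbb Q[q]$ at $q=1$. The span over $\K$ of a family of lattice vectors has at least the dimension of the span of their specializations. Moreover, tensor product multiplicities agree in the two settings. Hence the lattice-preserving homomorphisms $V(\lambda)\to V(\mu)\ot V(\nu)$ specialize to a spanning set of the classical ones.

\subsection{Demazure modules}\label{ss:dem}
Put $V_w(\lambda)=U^+v_{w\lambda}$. Let $U_k$ be the Hopf subalgebra generated by $U^{\ge0}$ and $F_k$. The following facts hold in both settings \cite{Ka1,Ka2,Li}.

\begin{enumerate}
\item[(D1)] $U_kV_y(\lambda)=V_{y'}(\lambda)$, where $y'$ is the longer of $y$ and $s_ky$.
\item[(D2)] There is a map $\kappa\colon B(\lambda)\to W$, the same in both settings, such that $V_w(\lambda)$ is spanned by $B_w(\lambda)=\{b\mid\kappa(b)\le w\}$. We have $v_{y\lambda}\in V_w(\lambda)$ if and only if $y\le w$ modulo the stabilizer of $\lambda$.
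\item[(D3)] $F_k^nV(\lambda)$ is spanned by $\{b\mid\varepsilon_k(b)\ge n\}$.
\end{enumerate}

Let $w^{(i)}$ be the longest element of $W_iw$. By Deodhar's criterion \cite{Deo}, $y\le w$ if and only if $y\le w^{(i)}$ for all $i$. Thus (D2) gives
\begin{equation}\label{eq:cap}
V_w(\lambda)=\bigcap_{i\in I}V_{w^{(i)}}(\lambda).
\end{equation}

\subsection{Coordinate rings, minors, and invariant primes}\label{ss:oq}
The algebra $\Oq\subseteq U^*$ is spanned by the matrix coefficients $c(\xi,v)\colon x\mapsto\xi(xv)$. We pair tensor products factor by factor, so that
\begin{equation}\label{eq:mult}
c(\xi,v)\,c(\eta,v')=c(\xi\ot\eta,\,v\ot v').
\end{equation}
For $\mu,\nu\in W\lambda$, the \emph{generalized minor} $\Delta_{\mu,\nu}$ is $c(v_\mu^*,v_\nu)$, where $v_\mu^*$ is the weight functional dual to $v_\mu$. It is \emph{fundamental} if $\lambda$ is a fundamental weight. Up to a scalar, every generalized minor is a product of fundamental ones \cite{BZ}.

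Let $I_w$ be the two-sided ideal generated by all $c(\xi,v_\lambda)$ with $\lambda\in P_+$ and $\xi\in V_w(\lambda)^\perp$. In particular, $I_{w_0}=0$. The Chevalley involution induces an anti-automorphism $\omega$ of $\Oq$, which permutes the generalized minors up to scalars. We use two theorems of Joseph.

\begin{enumerate}
\item[(J1)] The torus-invariant prime ideals of $\Oq$ are the ideals $I_{w}+\omega(I_{w'})$ with $w,w'\in W$. They are completely prime (\cite[Ch.~10]{J1}; see also \cite[\S2]{Y3}).
\item[(J2)] $I_w$ is generated by the $c(\xi,v_{\vp_j})$ with $j\in I$ and $\xi\in V_w(\vp_j)^\perp$ (\cite{J2}; in the classical setting, \cite{KR}).
\end{enumerate}

For a reduced expression $w=s_{k_1}\cdots s_{k_\ell}$, put $C_w=U_{k_1}\cdots U_{k_\ell}U^{\ge0}$. This is a subcoalgebra of $U$, so its annihilator $C_w^\perp$ in the coordinate ring is a two-sided ideal. We include a proof of the following standard description.

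\begin{lemma}\label{lem:ann}
In both settings, $I_w=C_w^\perp$. In the classical setting, this is the ideal of $\overline{BwB}$.
\end{lemma}

\begin{proof}
By (D1), $C_wv_\lambda=V_w(\lambda)$, so $I_w\subseteq C_w^\perp$. Conversely, let $c(\xi,v)\in C_w^\perp$, with $v$ in a module $M$. Since $C_wU^0=C_w$, we may assume that $v$ is a weight vector. There are $\lambda\in P_+$, a simple module $N$ with lowest weight vector $n$, and a homomorphism $T\colon V(\lambda)\ot N\to M$ with $T(v_\lambda\ot n)=v$ \cite[\S23.3]{Lu}.

We have $U^{\ge0}(v_\lambda\ot n)=v_\lambda\ot N$. Since $U_k$ is a Hopf subalgebra, $U_k(X\ot N)=(U_kX)\ot N$ for every subspace $X\subseteq V(\lambda)$. Hence $C_w(v_\lambda\ot n)=V_w(\lambda)\ot N$, and so $\xi\circ T\in V_w(\lambda)^\perp\ot N^*$. Now \eqref{eq:mult} gives $c(\xi,v)\in I_w$.

The last assertion holds because $\overline{BwB}$ is the product of $B$ and the minimal parabolic subgroups attached to $k_1,\dots,k_\ell$.
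\end{proof}

Let $J_w\subseteq I_w$ be the two-sided ideal generated by the generalized minors that lie in $I_w$.

\begin{lemma}\label{lem:minors}
\leavevmode
\begin{enumerate}
\item[\rm(i)] The pairs $(\mu,\nu)$ with $\Delta_{\mu,\nu}\in I_w$ are the same in both settings.
\item[\rm(ii)] If $y\le w$, then $\Delta_{y\nu,\nu}\notin I_w$ for every weight $\nu$.
\item[\rm(iii)] $J_w$ is generated by fundamental minors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ann}, $\Delta_{\mu,\nu}\in I_w$ exactly when $\mu$ is not a weight of $C_wv_\nu$. So (i) follows from (D1) and (D2). For every extremal vector $v_\gamma$, the space $U_kv_\gamma$ contains $v_\gamma$ and $v_{s_k\gamma}$. So (ii) follows from the subword property of the Bruhat order. Finally, (iii) holds because $I_w$ is completely prime.
\end{proof}

\section{Generation via tensor product summands}\label{gen}

\subsection{The braiding}
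For modules $M$ and $N$, there is an isomorphism $\Rhat\colon M\ot N\to N\ot M$ given on weight vectors by
\begin{equation}\label{eq:R}
\Rhat(m\ot n)=f\cdot\sum_{\beta\ge0}\Theta_\beta(n\ot m),\qquad \Theta_\beta\in U^-_{-\beta}\ot U^+_\beta .
\end{equation}
Here $f\in\K^\times$ depends only on the two weights, $\Theta_0=1\ot1$, and $\Theta_{\alpha_k}$ is a non-zero multiple of $F_k\ot E_k$ \cite[Ch.~7]{Jan}. We combine the resulting commutation relations (cf.\ \cite[Ch.~9]{J1}) with the antipode.

\begin{lemma}\label{lem:braid}
Let $\xi\in V(\lambda)^*$ be a weight vector. A two-sided ideal $\mathfrak a$ of $\Oq$ that contains $c(\xi,v_\lambda)$ also contains $c(\xi\circ x,v_\lambda)$ for all $x\in U^+$.
\end{lemma}

\begin{proof}
It is enough to treat $x=E_k$. Choose a weight basis $n_1,n_2,\dots$ of $N=V(\vp_k)$ with $n_1=v_{\vp_k}$ and $n_2=F_kn_1$, and put $t_{ab}=c(n_a^*,n_b)$. On $V(\lambda)\ot N$, write
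\[
(n_2^*\ot\xi)\circ\Rhat=\sum_a\xi_a\ot n_a^* .
\]
By \eqref{eq:R}, $\Rhat(v_\lambda\ot n_b)=f_b\,n_b\ot v_\lambda$ with $f_b\in\K^\times$. Therefore
\[
\sum_a c(\xi_a,v_\lambda)\,t_{ab}=f_b\,t_{2b}\,c(\xi,v_\lambda)\in\mathfrak a\qquad\text{for all }b.
\]
Multiply on the right by $S(t_{b1})$ and sum over $b$. Since $\sum_bt_{ab}S(t_{b1})=\delta_{a1}$, we obtain $c(\xi_1,v_\lambda)\in\mathfrak a$. Only $\Theta_{\alpha_k}$ contributes to $\xi_1$, so $\xi_1$ equals $\xi\circ E_k$ up to a non-zero scalar.
\end{proof}

\subsection{Annihilators of Demazure modules}
Recall the notation
\[
\mathscr E_j=\Big\{b\in B(\vp_j)\ \Big|\ \sum_k\varepsilon_k(b)=1\Big\},\qquad x_b=c(b^*,v_{\vp_j}).
\]
The tensor product rule shows that $b\mapsto b_{\vp_i}\ot b$ identifies $\{b\in\mathscr E_j\mid\varepsilon_i(b)=1\}$ with the set of highest weight nodes of $B(\vp_i)\ot B(\vp_j)$ other than $b_{\vp_i}\ot b_{\vp_j}$.

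The next proof uses the submodules of tensor products that appear in Kumar's work on the PRV conjecture \cite{Ku}.

\begin{proposition}\label{prop:span}
In both settings, $V_w(\vp_j)^\perp$ is spanned by the functionals $b^*\circ x$ with $b\in\mathscr E_j\smallsetminus B_w(\vp_j)$ and $x\in U^+$.
\end{proposition}

\begin{proof}
Write $V=V(\vp_j)$ and $V_w=V_w(\vp_j)$. The listed functionals vanish on $V_w$. By \S\ref{ss:qea} and (D2), it is enough to treat the classical setting. Given $v\in V\smallsetminus V_w$, we must find one of these functionals that is non-zero on $v$. By \eqref{eq:cap}, we may assume that $w$ is longest in $W_iw$ for some $i$.

The Schubert variety $X=\overline{BwP_j}/P_j$ is then $P_i$-stable, and it spans $V_w$. Let $o\in G/P_i$ be the base point. Inside
\[
\mathcal Y=G/P_i\times G/P_j\subseteq\mathbb P(V(\vp_i)\ot V),
\]
consider the closed subvarieties $\mathcal X=G\cdot(\{o\}\times X)$ and $\mathcal F=\{o\}\times G/P_j$. They meet in $\{o\}\times X$.

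In positive characteristic, $G/B\times G/B$ has a Frobenius splitting compatible with all $G$-orbit closures and with the fiber over the base point \cite[\S2.3]{BK}. It descends to a splitting of $\mathcal Y$ compatible with $\mathcal X$ and $\mathcal F$. Consequently, the scheme $\mathcal X\cap\mathcal F$ is reduced and $H^1(\mathcal Y,\mathcal I_{\mathcal X\cup\mathcal F}(1))=0$. Both conclusions pass to characteristic zero \cite[\S\S1.2, 1.6]{BK}. The exact sequence
\[
0\to\mathcal I_{\mathcal X\cup\mathcal F}\to\mathcal I_{\mathcal X}\oplus\mathcal I_{\mathcal F}\to\mathcal I_{\mathcal X\cap\mathcal F}\to0
\]
now shows that the linear spans of $\mathcal X$ and $\mathcal F$ intersect in the span of $\mathcal X\cap\mathcal F$. Thus the $\g$-submodule $M$ spanned by $\mathcal X$ satisfies
\[
M\cap(v_{\vp_i}\ot V)=v_{\vp_i}\ot V_w.
\]

In particular, $v_{\vp_i}\ot v\notin M$. Choose a homomorphism $p\colon V(\vp_i)\ot V\to V(\nu)$ that kills $M$ but not $v_{\vp_i}\ot v$, and define
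\[
\xi(v')=v_\nu^*\big(p(v_{\vp_i}\ot v')\big)\qquad(v'\in V).
\]
Then $\xi\in V_w^\perp$. Since $x(v_{\vp_i}\ot v)=v_{\vp_i}\ot xv$ for $x\in U^+$ and $V(\nu)$ is simple, we have $\xi(xv)\ne0$ for some $x\in U^+$. The functional $v_\nu^*\circ p$ kills the image of every $F_k$. Hence
\[
\xi(F_k^nv')=(-1)^n\,v_\nu^*\big(p(F_k^nv_{\vp_i}\ot v')\big)=0\qquad\text{for }n>\delta_{ik}.
\]
By (D2) and (D3), $\xi$ is a linear combination of functionals $b^*$ with $b\notin B_w(\vp_j)$ and $\varepsilon_k(b)\le\delta_{ik}$ for all $k$. None of these $b$ is the highest weight node, so all of them lie in $\mathscr E_j$. For one of them, $b^*(xv)\ne0$.
\end{proof}

\begin{theorem}\label{thm:gen}
For every $G$ and every $w\in W$, the two-sided ideal $I_w\subseteq\Oq$ is generated by the $x_b$ with $j\in I$ and $b\in\mathscr E_j\smallsetminus B_w(\vp_j)$. Hence every torus-invariant prime ideal is generated by the elements $x_b$ and $\omega(x_b)$ that it contains.
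\end{theorem}

\begin{proof}
By Lemma \ref{lem:braid} and Proposition \ref{prop:span}, the ideal generated by these $x_b$ contains all the generators in (J2). The second assertion follows from (J1).
\end{proof}

\begin{remark}\label{rem:classical}
Take $G=\SL_4$ and $w=s_1s_3$, so that $\overline{BwB}=P_2$. Consider a matrix $g\in G$ whose columns are multiples of $e_2,e_4,e_1,e_3$. Its only non-zero flag minors have row sets $\{2\}$, $\{2,4\}$, and $\{1,2,4\}$. The first and third do not belong to $I_w$, and the second is not an $x_b$. So, at $q=1$, all the generators in Theorem \ref{thm:gen} vanish at $g$, although $g\notin P_2$.
\end{remark}

\section{The spin groups}\label{spin}

\subsection{Demazure submodules of exterior powers}\label{ss:ext}
This subsection is classical. Let $G=\Spin_m$, with $m=2n$ or $2n+1$. Let $\sV=\C^m$ have its standard weight basis, consisting of the $e_{\pm s}$ of weight $\pm\epsilon_s$ and, for odd $m$, of $e_0$. Every non-minuscule fundamental module has the form
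\[
V(\vp_j)=\textstyle\bigwedge^j\sV,\qquad\text{with $j\le n-1$ for odd $m$, and $j\le n-2$ for even $m$.}
\]
Fix such a $j$. For a subspace $Y\subseteq\sV$, write $\vol Y$ for the exterior product of a basis. Thus $v_{\vp_j}=\vol Y_0$, where $Y_0=\langle e_1,\dots,e_j\rangle$.

Let $w$ be longest in $W_iw$. The group $P_i$ is the stabilizer of an isotropic coordinate subspace $L$. Put $d=\dim L$. Decompose $\sV=L\oplus Z\oplus L'$ into coordinate subspaces, with $L^\perp=L\oplus Z$. The isotropic coordinate subspace $Y=wY_0$ has a \emph{type}
\[
(a,h,r)=\big(\dim(Y\cap L),\ \dim(Y\cap Z),\ \dim(Y\cap L')\big).
\]
The types that occur are the triples of non-negative integers with $a+h+r=j$, $a+r\le d$, and $2h\le\dim Z$. Call a type \emph{split} if $2h=\dim Z>0$. In that case $m$ is even and $\dim Z\ge4$.

The isotropic coordinate subspaces of a given type form one $W_i$-orbit, or two if the type is split. Let $T(a,r)$ be the $P_i$-submodule of $\bigwedge^j\sV$ generated by their volumes. Since $V_w(\vp_j)$ is the $P_i$-module generated by $\vol Y$, it equals $T(a,r)$ in the non-split case. In the split case, the two orbits give $T(a,r)=T^++T^-$, with $T^+=V_w(\vp_j)$.

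Identify $\bigwedge\sV$ with the Clifford algebra, so that left multiplication by $v\in\sV$ is $(v\wedge)+\iota_v$, where $\iota_v$ is contraction. Let $\Sigma$ be the spin module, or the sum of the two half-spin modules if $m$ is even. The even and the odd part of the Clifford algebra each act faithfully on $\Sigma$. We have
\[
\Sigma=\bigoplus_{t=0}^d\Sigma_t,\qquad\Sigma_t=\textstyle\bigwedge^tL'\ot\Sigma_Z,
\]
where $\Sigma_Z$ is the spin module of $Z$. The $P_i$-submodule $\Sigma_{\le t}$ is the common kernel of all products of $t+1$ elements of $L$.

Let $\Sigma(Y)$ be the space of spinors killed by $Y$. It contains $(\vol Y)\Sigma$ and is contained in $\Sigma_{\le d-a}$. In the split case, $Y\cap Z$ is maximal isotropic in $Z$, so $\Sigma(Y)\subseteq\bigwedge L'\ot\Sigma_Z^+$ for one of the half-spin modules $\Sigma_Z^\pm$. Define
\[
D=\begin{cases}\Sigma_{\le d-a}&\text{in the non-split case},\\[2pt]
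\Sigma_{<d-a}\oplus\big(\bigwedge^{d-a}L'\ot\Sigma_Z^+\big)&\text{in the split case}.\end{cases}
\]
This is a $P_i$-submodule containing $\Sigma(Y)$.

\begin{proposition}\label{prop:spin}
Suppose that $x\in\bigwedge^j\sV$ has degree at most $r$ in $L'$, and that $x\Sigma\subseteq D$. Then $x\in V_w(\vp_j)$.
\end{proposition}

\begin{proof}
Let $N(a,r)$ be the space of all $x\in\bigwedge^j\sV$ of $L'$-degree at most $r$ with $x\Sigma\subseteq\Sigma_{\le d-a}$. We first prove that $N(a,r)\subseteq T(a,r)$ for every type. Let $l_1,\dots,l_d$ and $l'_1,\dots,l'_d$ be dual coordinate bases of $L$ and $L'$.

Step 1 ($a=0$). If $h=0$, then $T(0,r)$ contains $\bigwedge^jL'$, and hence the lowest weight vector. So it is all of $\bigwedge^j\sV$.

Let $h\ge1$. The volumes of the subspaces of type $(0,h,r)$ generate $\bigwedge^hZ\ot\bigwedge^rL'$ under the Levi subgroup of $P_i$, so this space lies in $T(0,r)$. Choose an orthonormal basis $\{u_t\}$ of $Z$, and consider the monomials
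\[
\mathsf m=l_{A}\wedge u_{H}\wedge l'_{R}\in\textstyle\bigwedge^j\sV,\qquad|R|\le r.
\]
We show that $\mathsf m\in T(0,r)$ by induction on $|A|-|R|$. The least value is $-r$, and it is attained exactly on the space just considered. The operators $X_{st}=(l_s\wedge)\iota_{u_t}-(u_t\wedge)\iota_{l_s}$ come from the Lie algebra of $P_i$, and they give two reductions.
\begin{enumerate}
\item[(1)] If $|R|<r$ and $H\ne\varnothing$, take $s\notin R$ and $t\in H$. Then
\[\mathsf m=\pm X_{st}(l_A\wedge u_{H\smallsetminus t}\wedge l'_{R\cup s}).\]
\item[(2)] If $A\ne\varnothing$ and $|H|<\dim Z$, take $s\in A$ and $t\notin H$. Then
\[\mathsf m=\pm X_{st}(l_{A\smallsetminus s}\wedge u_{H\cup t}\wedge l'_R).\]
\end{enumerate}
If $|H|=\dim Z$, then $|H|>h$, so $|R|<r$ and (1) applies. If $A=\varnothing$, then $|H|\ge h\ge1$, so (1) applies unless $|R|=r$, which is the initial case. In all other cases (2) applies.

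Step 2 (arbitrary $a$). Let $x\in N(a,r)$, with $a\geq1$, and put $t=d-a+1$. Every product of $t$ elements of $L$ kills $x$ from the left in the Clifford algebra.

The operators $(l\wedge)$ and $\iota_l$ $(l\in L)$ anticommute. They generate an exterior algebra $\mathsf E=\bigwedge(L\ot\C^2)$, and $\bigwedge\sV$ is a free $\mathsf E$-module on $\vol L'\wedge\bigwedge Z$. Separating exterior degrees in the preceding vanishing, we see that $x$ is killed by $\bigwedge^tL\ot\operatorname{Sym}^t\C^2\subseteq\mathsf E$. Hence $x\in\mathfrak a\cdot\bigwedge\sV$, where $\mathfrak a$ is the annihilator of this subspace in $\mathsf E$.

The ideal $\mathfrak a$ is stable under $\mathrm{GL}(L)\times\mathrm{GL}_2$. By the skew Cauchy formula, $\mathsf E$ is multiplicity free under this group, with highest weight vectors
\[
\pi_{p,p'}=\prod_{s\le p}(l_s\wedge)\prod_{s\le p'}\iota_{l_s}\qquad(d\ge p\ge p'\ge0).
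\]
If $p'<a$, then $\iota_{l_a}\cdots\iota_{l_d}\,\pi_{p,p'}\ne0$, so $\pi_{p,p'}\notin\mathfrak a$. If $p'\ge a$, then $\pi_{p,p'}$ is divisible by $\pi_{a,a}$, which spans a $\mathrm{GL}_2$-stable line. Thus $\mathfrak a$ lies in the ideal generated by the $\mathrm{GL}(L)$-translates of $\pi_{a,a}$. Taking their images, we obtain
\[
x\in\sum_{L_0\subseteq L,\ \dim L_0=a}\vol L_0\wedge\textstyle\bigwedge(L_0^\perp).
\]
Each summand is graded by exterior degree and by $L'$-degree. So we may assume that $x$ lies in a single summand and, after applying $\mathrm{GL}(L)$, that $L_0$ is a coordinate subspace. Now
\[
\vol L_0\wedge\textstyle\bigwedge^{j-a}(L_0^\perp)\cong\bigwedge^{j-a}(L_0^\perp/L_0),
\]
and the orthogonal space $L_0^\perp/L_0$ has rank $n-a$. Step 1, applied to this space and its isotropic subspace $L/L_0$, gives $x\in T(a,r)$. This proves the proposition in the non-split case.

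Step 3 (the split case). By Step 2, $x=x^++x^-$ with $x^\pm\in T^\pm$. Define $D^-$ in the same way as $D$, using $\Sigma_Z^-$. Elements of $T^+$ map $\Sigma$ into $D$, and elements of $T^-$ map it into $D^-$. Therefore
\[
x^-\Sigma\subseteq D\cap D^-=\Sigma_{<d-a},
\]
and so $x^-\in N(a+1,r)$. Since $h=n-d$ and $j\le n-2$, we have $a+r\le d-2$. Thus $(a+1,h-1,r)$ is a non-split type, and Step 2 gives $x^-\in T(a+1,r)$.

Choose $s$ with $l_s,l_s'\notin Y$, and choose a basis vector $e\in Y\cap Z$. The root vector in the Lie algebra of $P_i$ that sends $e$ to $l_s$ carries $\vol Y$ to the volume of a coordinate subspace of type $(a+1,h-1,r)$. Hence $T(a+1,r)\subseteq T^+$, and $x\in T^+$.
\end{proof}

\subsection{From exterior powers to minors}
As in \cite{Oya,OQY,Dey}, we expand a matrix coefficient by embedding its module in a tensor product. Here every term must also contain a minor that lies in $I_w$.

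\begin{theorem}\label{thm:yes}
Let $G$ be $\SL_n$ or $\Spin_m$. Then $J_w=I_w$ for all $w\in W$, in both settings.
\end{theorem}

\begin{proof}
By (J2), we must show that $c(\xi,v_{\vp_j})\in J_w$ for all $\xi\in V_w(\vp_j)^\perp$. If $\vp_j$ is minuscule, this annihilator is spanned by extremal weight functionals, and there is nothing to prove. This covers $\SL_n$, and leaves the modules of \S\ref{ss:ext}. Since $J_{w^{(i)}}\subseteq J_w$, equation \eqref{eq:cap} allows us to assume that $w$ is longest in $W_iw$.

In the notation of \S\ref{ss:ext}, we define two sets of data. Each consists of modules $M,M'$ and subspaces $A\subseteq M$, $\Xi\subseteq M^*$.
\begin{enumerate}
\item[(a)] If $r<j$, let $M=\bigwedge^{r+1}\sV$, $M'=\bigwedge^{j-r-1}\sV$, and $A=\bigwedge^{r+1}Y_0$. Let $\Xi$ be spanned by the coordinate functionals of the monomials in $\bigwedge^{r+1}L'$.
\item[(b)] Let $M=\Sigma$, $M'=\Sigma^*$, $A=\Sigma(Y_0)$, and $\Xi=D^\perp$.
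\end{enumerate}
In both cases, $A$ and $\Xi$ are sums of extremal weight spaces. The same weights define the data in the quantum setting.

Classically, $A$ and $\Xi^\perp$ are $B$-stable, and $wA\subseteq\Xi^\perp$. So the minors spanning $c(\Xi,A)$ vanish on $BwB$. By Lemma \ref{lem:minors}(i), we get $c(\Xi,A)\subseteq J_w$ in both settings.

If $\vp_j=\epsilon_1+\dots+\epsilon_j$ is a sum of a weight of $M$ and a weight of $M'$, then the first is a weight of $A$. Thus every homomorphism $\phi\colon V(\vp_j)\to M\ot M'$ sends $v_{\vp_j}$ into $A\ot M'$. By \eqref{eq:mult},
\begin{equation}\label{eq:inJ}
c(\xi,v_{\vp_j})\in J_w\qquad\text{for all }\xi\in\phi^*(\Xi\ot M'^*).
\end{equation}
In particular, these $\xi$ vanish on $V_w(\vp_j)$.

It remains to see that they span $V_w(\vp_j)^\perp$. By \S\ref{ss:qea}, we may check this classically. In (a), take for $\phi$ the comultiplication of the exterior algebra. The resulting functionals vanish on $x$ exactly when $x$ has $L'$-degree at most $r$. (If $r=j$, this condition is automatic.) In (b), take for $\phi$ the Clifford action. The resulting functionals vanish on $x$ exactly when $x\Sigma\subseteq D$. By Proposition \ref{prop:spin}, the common kernel of the functionals in \eqref{eq:inJ} is $V_w(\vp_j)$.
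\end{proof}

\section{The quasi-minuscule obstruction}\label{qm}

\subsection{The remaining types}
Let $\g$ be of type $C_n$ $(n\ge3)$, $G_2$, $F_4$, $E_6$, $E_7$, or $E_8$. The highest short root $\vp$ is then the fundamental weight $\vp_i$ with $i=2,1,4,2,1,8$, respectively. The root $\alpha_i$ is short. So for $\beta$ in the root lattice, $(\beta,\vp)$ is the coefficient of $\alpha_i$ in $\beta$. We call it the \emph{degree} of $\beta$. The root $\vp$ has degree $2$.

The quasi-minuscule module $V=V(\vp)$ has a basis consisting of vectors $v_\beta$, one for each short root $\beta$, and zero-weight vectors $z_k=F_kv_{\alpha_k}=E_kv_{-\alpha_k}$, one for each short simple root \cite[5A.2]{Jan}. Let $V^{(t)}$ be the sum of the weight spaces of degree $t$. The dual basis functional $z_i^*$ satisfies
\begin{equation}\label{eq:z}
z_i^*(E_kV)=z_i^*(F_kV)=0\qquad(k\ne i).
\end{equation}
The node of $z_i$ belongs to $\mathscr E_i$ and indexes the summand $V\subseteq V\ot V$ (cf.\ \cite[Proposition 4.1]{Dey}).

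Choose a short root $\delta$ as follows. In type $G_2$, it has degree $1$. In type $C_n$, it is $-\alpha_1$. In the other types, it has degree $0$. In every case, take $\delta$ lowest in its $W_i$-orbit. For the rest of this section, $w$ is the longest element with $w\vp=\delta$, and
\[
\Omega=\{\text{short roots of positive degree}\}\cup W_i\delta .
\]
The next three lemmas hold in both settings.

\begin{lemma}\label{lem:w}
We have $c(z_i^*,v_\vp)\in I_w$. Moreover, $y\le w$ whenever $y\vp\in\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, the space $V^{(2)}\oplus V^{(1)}\oplus(V^{(0)}\cap\ker z_i^*)$ is $U^+$-stable. It contains $v_\delta$, and hence $V_w(\vp)$. This proves the first assertion.

For $k\ne i$ we have $F_kv_\delta=0$. So $V_w(\vp)$ is stable under the Levi subalgebra attached to $I\smallsetminus\{i\}$. It contains $v_\vp$, and each $E_k$ raises the degree by at most one, so it meets $V^{(1)}$. The Levi module $V^{(1)}$ is generated by the highest weight vector $F_iv_\vp$, and is therefore simple. Thus $v_\beta\in V_w(\vp)$ for all $\beta\in\Omega$. Since $w$ is longest in $wW_i$, the second assertion follows from (D2).
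\end{proof}

\begin{lemma}\label{lem:nominor}
No fundamental minor $\Delta_{\mu,\nu}$ with $\nu-\mu=\vp$ lies in $I_w$.
\end{lemma}

\begin{proof}
The weights $\mu$ and $\nu$ have the same length. Hence $(\nu,\vp)=1$ and $\mu=s_\vp\nu$. Write $\nu=x\vp_j$ with $x\in W$. Then $(\vp_j,x^{-1}\vp)=1$, so $\alpha_j$ is short and has coefficient $1$ in the short root $x^{-1}\vp$. The short roots in which $\alpha_j$ has coefficient $1$ form a single $W_j$-orbit \cite[Lemma 1]{ABS}. We may therefore assume that $\vp=x\alpha_j$.

This orbit contains a root $\gamma$ with $(\gamma,\alpha_j)\le0$.
\begin{itemize}
\item In type $G_2$, take $\gamma=\alpha_1+\alpha_2$.
\item In type $F_4$, take $\gamma=\alpha_2+\alpha_3$ for $j=3$, and $\gamma=\alpha_2+2\alpha_3+\alpha_4$ for $j=4$.
\item In type $C_n$, where $j<n$, take $\gamma=\epsilon_j+\epsilon_{j+1}$. Note that $\gamma-\alpha_j$ is a long root.
\item In type $E_n$, if $j$ has two distinct neighbors $k,k'$, take $\gamma=\alpha_k+\alpha_j+\alpha_{k'}$. Otherwise, take the highest root of the smallest subdiagram of type $D_\ell$ $(\ell\ge4)$ containing $j$.
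\end{itemize}
Write $\gamma=t\alpha_j$ with $t\in W_j$, and put $y=s_\vp\,xtx^{-1}$. Then $y\nu=\mu$, and the short root $y\vp=s_\vp(x\gamma)$ has degree $-(\gamma,\alpha_j)\ge0$.

We claim that $y\vp\in\Omega$. In type $G_2$, its degree is $1$. In the other types its degree is $0$, so $y\vp=x\gamma$. For $F_4$, $E_6$, $E_7$, and $E_8$, the roots of degree $0$ form an irreducible system, of type $B_3$, $A_5$, $D_6$, and $E_7$, respectively. Its short roots form the single orbit $W_i\delta$. For $C_n$, the short root $x\gamma$ differs from $\vp=\epsilon_1+\epsilon_2$ by a long root, so it is $\pm\alpha_1$. This proves the claim.

By Lemma \ref{lem:w}, $y\le w$. Now Lemma \ref{lem:minors}(ii) gives $\Delta_{\mu,\nu}\notin I_w$.
\end{proof}

\subsection{A separating subcoalgebra}
Let $C$ be the $U^0$-span of the monomials in the $F_k$ that contain $F_i$ at most once. It is a subcoalgebra of $U$.

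\begin{lemma}\label{lem:u}
The ideal $I_w$ vanishes on $C$. Moreover, there is $u\in U^-_{-\vp}$ such that $C+U^0u$ is a subcoalgebra and $z_i^*(uv_\vp)\ne0$.
\end{lemma}

\begin{proof}
By (D1), each monomial in $C$ sends $v_\lambda$ into $V_y(\lambda)$ for some $y\in W_i\cup W_is_iW_i$. Then $y\vp$ has positive degree, so $y\le w$ by Lemma \ref{lem:w}. Hence the ideal $C^\perp$ contains the generators of $I_w$.

Since $\vp$ has degree $2$, the space $C+U^0u$ is a subcoalgebra as soon as the following condition holds.
\begin{enumerate}
\item[$(*)$] The component of $\Delta(u)$ of weight $(-\beta,-\beta')$ vanishes whenever $\beta$ or $\beta'$ is non-zero of degree $0$.
\end{enumerate}
Indeed, all components other than the two extreme ones then lie in $C\ot C$.

In the classical setting, let $\mathfrak m\subseteq\g$ be the sum of the root spaces of negative degree. Then $V=U(\mathfrak m)v_\vp$, so some $u\in U(\mathfrak m)$ of weight $-\vp$ has $z_i^*(uv_\vp)\ne0$. It satisfies $(*)$, because $U(\mathfrak m)$ is a Hopf subalgebra whose degree $0$ part consists of scalars.

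In the quantum setting, we use Lusztig's symmetric bilinear form on $U^-$, for which multiplication is adjoint to comultiplication \cite[\S\S1.2, 3.1]{Lu}. The canonical basis is almost orthonormal \cite[14.2.3]{Lu}, so $(u,u)\ne0$ for every non-zero $u$. Define $u\in U^-_{-\vp}$ by
\[
(x,u)=z_i^*(xv_\vp)\qquad(x\in U^-_{-\vp}).
\]
The right side is a non-zero functional, so $z_i^*(uv_\vp)=(u,u)\ne0$. For $k\ne i$, this functional vanishes on $U^-F_k$ because $F_kv_\vp=0$, and on $F_kU^-$ by \eqref{eq:z}. Adjointness gives $(*)$.
\end{proof}

\subsection*{The main results}

\begin{theorem}\label{thm:no}
Let $G$ be of type $C_n$ $(n\ge3)$, $G_2$, $F_4$, $E_6$, $E_7$, or $E_8$, and let $w$ be as above. Then, in both settings,
\[
c(z_i^*,v_\vp)\in I_w\smallsetminus J_w.
\]
\end{theorem}

\begin{proof}
Let $u$ be as in Lemma \ref{lem:u}, and consider the two-sided ideal $\mathfrak a=(C+U^0u)^\perp$. A fundamental minor $\Delta_{\mu,\nu}\in I_w$ vanishes on $C$. By Lemma \ref{lem:nominor}, $\nu-\mu\ne\vp$, so it also vanishes on $U^0u$ for weight reasons. Lemma \ref{lem:minors}(iii) now gives $J_w\subseteq\mathfrak a$.

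The element $c(z_i^*,v_\vp)$ lies in $I_w$ by Lemma \ref{lem:w}. It does not vanish on $u$, so it does not lie in $\mathfrak a$.
\end{proof}

\begin{theorem}\label{thm:main}
Every torus-invariant prime ideal of $\Oq$ is generated by generalized quantum minors if and only if $G$ is $\SL_n$ or $\Spin_m$. The same condition is necessary and sufficient for the ideals of all the varieties $\overline{BwB}$ to be generated by generalized minors.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:yes}, together with (J1), Lemma \ref{lem:ann}, and the fact that $\omega$ permutes the minors. Since $\mathrm{Sp}_4=\Spin_5$, every other simple group is covered by Theorem \ref{thm:no}. The ideal $I_w=I_w+\omega(I_{w_0})$ in that theorem is a torus-invariant prime, and classically it is the ideal of $\overline{BwB}$.
\end{proof}

\begin{corollary}\label{cor:cluster}
Let $G$ be $\SL_n$ or $\Spin_m$. After extending scalars to $\mathbb Q(q^{1/2})$, every torus-invariant prime ideal of $\Oq$ is generated by quantum cluster variables.
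\end{corollary}

\begin{proof}
Up to a scalar, each fundamental minor occurs in one of the Berenstein--Zelevinsky seeds \cite{BZ}. These seeds all belong to the cluster structure on $\Oq$ by \cite{QY}. Apply Theorem \ref{thm:yes}, Lemma \ref{lem:minors}(iii), and (J1).
\end{proof}

\begin{remark}\label{rem:open}
The proofs of Theorems \ref{thm:gen} and \ref{thm:yes} pass through $q=1$ in characteristic zero, so they do not give statements over $\mathbb Z[q^{\pm1}]$. Theorem \ref{thm:no} excludes minors only, and we do not know whether Corollary \ref{cor:cluster} holds in the remaining types. Nor do we settle the deeper question of whether every real element of the dual canonical basis of $\Oq$ is a cluster monomial.
\end{remark}

\end{document}
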